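\documentclass[12pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\err}{\mathrm{err}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Reduce}{\textsc{Reduce}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Sketching Persistence Diagrams to Any Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sheehy and Sheth showed that a persistence diagram with $n$ points has a linear-size sketch containing, for every $k$, a $k$-point diagram whose bottleneck error is at most twice the optimum.
We replace the factor $2$ by $1+\e$ and extend the result to every Wasserstein distance.
For fixed $\e>0$ and finite $p$, we compute all of the approximations, and transportation plans between consecutive ones, deterministically in $O(n\log n)$ time, and store them in $O(n)$ space.
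As a special case, this solves planar $k$-median and $k$-means to within $1+\e$ for all $k$ at once.
For the bottleneck distance, the worst-case size of a $(1+\e)$-sketch is $\Theta(n\min\{n,1/\e\})$.
There, factors below $2$ are NP-hard to attain.
In $O(n\log n)$ time we attain the factor $2$, or the factor $1+\e$ using $(1+\e)k$ points.
\end{abstract}

\section{Introduction}

Distances between persistence diagrams (PDs) are expensive to compute, so it is useful to have small stand-ins for a diagram at every level of detail.
Sheehy and Sheth~\cite{SS} obtain them from a greedy permutation.
For a PD $D$ with $n$ distinct points, they build diagrams $D_0,\ldots,D_n$ such that $D_k$ is within a factor $2$ of the best $k$-point bottleneck approximation of $D$.
The sequence and its transportation plans take $O(n)$ space and $O(n\log\Delta)$ time, where $\Delta$ is the spread.
They leave the other Wasserstein distances open.

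Their diagrams are nested, and nested diagrams cannot beat the factor $2$, even when $D$ is just two nearby points~\cite{Kozma}.
We show that linear size does not require nesting.
Call a sequence with approximation factor $\alpha$ an \emph{$\alpha$-sketch}, and measure its size by the number of entries in its transportation plans.
We prove the following for $0<\e\le1$.
\begin{enumerate}
\item For every $p\in[1,\infty]$, every PD has a $(1+\e)$-sketch in the $p$-Wasserstein distance of size $O(n\e^{-1}\log(2/\e))$. For fixed $\e$ and fixed $p<\infty$, it can be computed in $O(n\log n)$ time (Theorems~\ref{thm:size} and~\ref{thm:main}).
\item For the bottleneck distance, the worst-case size is $\Theta(n\min\{n,1/\e\})$ (Theorem~\ref{thm:tight}).
\item For the bottleneck distance, $O(n\log n)$ time suffices for a $2$-sketch of size $O(n)$. For fixed $\e$, it also suffices for the factor $1+\e$ if $D_k$ may have $(1+\e)k$ points (Theorems~\ref{thm:two} and~\ref{thm:bi}).
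\end{enumerate}
All algorithms are deterministic, and no bound depends on the spread or the multiplicities.
Unless $\mathrm{P}=\mathrm{NP}$, the factor $2$ in the third result cannot be lowered without the extra points.

Our approach is to maintain a coarsened copy of $D$ while the allowed error grows.
Each approximation is made from a copy whose own error is negligible, and its description is proportional to the number of points it removes from that copy.
These numbers telescope.
The main algorithmic step is to remove $s$ points almost optimally in $O(s\log n)$ time, without looking at the rest of the diagram.

\section{Background}

We write a PD as a finite set $Y$ of points above the diagonal $\partial$, with finite coordinates and positive integer multiplicities $w(y)$.
The number of distinct points is $|Y|$, and $\hat y$ is the projection of $y$ to $\partial$.
Distances are in the $L_\infty$-norm, although our proofs apply to every $L_q$-norm.
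We translate and scale so that all points lie in the \emph{box} $[0,\frac12]^2$.
For a function $\phi\ge0$ on $Y$, let $\|\phi\|_p=(\sum_y w(y)\phi(y)^p)^{1/p}$, or $\max_y\phi(y)$ if $p=\infty$.
Let $r(y)$ be the distance from $y$ to $(Y\setminus\{y\})\cup\partial$.

We use the real RAM with unit-cost floors, powers, logarithms and bitwise operations, as is usual for compressed quadtrees~\cite{HP}.
Running times hide factors depending on $p$ and $\e$.
Size bounds hide only absolute constants.

\subsection{Simplifications and Sketches}

A \emph{simplification} $f$ of $Y$ sends some points to $\partial$, partitions the rest into clusters, and gives each cluster a center.
A singleton is centered at its point.
We write $f(y)$ for the center of $y$, or for $\partial$, and $|f|$ for the number of clusters.
The \emph{error} is $\err(f)=\|\dist(y,f(y))\|_p$ and the \emph{saving} is $|Y|-|f|$.
A point is \emph{touched} unless it forms a singleton.
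A simplification with saving $s$ touches at most $2s$ points.

Moving the mass of each $y$ to $f(y)$ gives a diagram $f(Y)$ within $p$-Wasserstein distance $\err(f)$ of $Y$.
Whenever we form $f(Y)$, we first clamp centers to the box, merge clusters with equal centers, and send to $\partial$ any cluster whose center is not above it.
None of this increases $|f|$ or $\err(f)$.
Define
\[
k(Y,e)=\min\{|f|:\err(f)\le e\},\qquad \opt_k=\min\{\err(f): f\text{ simplifies }D,\ |f|\le k\}.
\]
Sending points to nearest centers shows that $\opt_k$ is the least $p$-Wasserstein distance from $D$ to any PD with at most $k$ distinct points.
Errors are subadditive under composition.
The triangle inequality gives
\begin{equation}\label{eq:tri}
k(f(Y),e+\err f)\le k(Y,e),\qquad k(Y,e+\err f)\le k(f(Y),e).
\end{equation}

An \emph{$\alpha$-sketch} of $D$ is a sequence of simplifications $f_0,\ldots,f_n$ with $|f_k|\le k$ and $\err(f_k)\le\alpha\,\opt_k$.
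Its $k$th \emph{plan} moves the mass of each $x\in D$ from $f_k(x)$ to $f_{k+1}(x)$, at cost at most $\err(f_k)+\err(f_{k+1})$.
The \emph{entries} of the plan are the distinct pairs $(f_k(x),f_{k+1}(x))$ with unequal coordinates.
The \emph{size} of the sketch is the total number of entries.
We store only the entries and their masses, which determine every $D_k=f_k(D)$.
In these terms, \cite{SS} constructs a $2$-sketch of size $O(n)$ for $p=\infty$.\footnote{The plans in \cite{SS} are described there as optimal. We make no such claim, and it can fail for the greedy sketch too. On $(5,110),(0,100),(12,101),(7,102)$, its plan from $D_2$ to $D_3$ has bottleneck cost $12$, while the distance is $10$.}

\begin{lemma}\label{lem:thin}
Suppose each of $t$ points of $Y$ has a target, which is another point of $Y$ or $\partial$.
In $O(t)$ time one can choose $\lceil t/3\rceil$ of them so that moving these to their targets has saving $\lceil t/3\rceil$.
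\end{lemma}
\begin{proof}
The graph joining points to targets has at most one cycle per component, so it is $3$-colorable. Choose the points from a largest color class.
\end{proof}

\subsection{Neighbor Graphs}\label{sec:graph}

We use the following theorem of Chan, Har-Peled and Jones~\cite[Theorem 3.10]{CHJ}.
For fixed $\eta\in(0,\frac12]$, there are $O(1)$ orderings of $[0,1)^2$, each with constant-time comparisons, such that every pair $x,y$ has an ordering in which all points between them are within $\eta\|x-y\|$ of $x$ or of $y$.

The \emph{neighbor graph} of $Y$ joins points that are consecutive in one of the orderings.
It has bounded degree.
An insertion or deletion changes $O(1)$ edges and takes $O(\log n)$ time.
Let $\nu(y)$ be the closest to $y$ among $\partial$ and its neighbors, and let $\ell(y)=\dist(y,\nu(y))$.
Applying the theorem to $y$ and the nearest other point gives
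\[
r(y)\le\ell(y)\le(1+\eta)r(y).
\]
For $p<\infty$, the \emph{value} of $y$ is $w(y)\ell(y)^p$.

\section{Related Work}

Approximating a PD by $k$ points is $k$-center, $k$-median or $k$-means clustering (for $p=\infty,1,2$), with the diagonal as a free center.
Divol and Lacombe~\cite{DL} study this quantization problem for expected diagrams.
Feder and Greene~\cite{FG} compute a $2$-approximate $k$-center for one $k$ in $O(n\log k)$ time.
They also prove that any smaller factor is NP-hard in the $L_\infty$-plane.
This hardness carries over to PDs by placing the points far from the diagonal.
Har-Peled and Mendel~\cite{HM} and Chubet et al.~\cite{CSS} compute approximate greedy permutations of doubling metrics in $O(n\log n)$ time, giving a factor slightly above $2$ for all $k$.
For finite $p$, nested solutions with large constant factors go back to Mettu and Plaxton~\cite{MP}, and Dupr\'e la Tour and Saulpic~\cite{DS} give fast implementations.

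For a single $k$, Cohen-Addad, Feldmann and Saulpic~\cite{CFS} give randomized $(1+\e)$-approximations for $k$-median and $k$-means in $n\,\mathrm{polylog}\,n$ time, and a bicriteria scheme for $k$-center.
Cohen-Addad, Karthik, Saulpic and Schwiegelshohn~\cite{CKSS} improve the dependence on $\e$, reaching $2^{\tilde O(1/\e)}n\,\mathrm{polylog}\,n$ time in the plane.
Our algorithm is deterministic, has one logarithmic factor, and handles all $k$ together.
Its dependence on $\e$ is much worse than that of~\cite{CKSS}.

Section~\ref{sec:improve} takes two ideas from~\cite{CFS}: moving badly cut points to a reference solution, and exchanging badly cut reference centers into the optimum.
Its quadtrees, with large branching and deterministic diagonal shifts, follow~\cite{CHJ}.
Theorem~\ref{thm:bi} uses the shifting method of Hochbaum and Maass~\cite{HMa}.
The appendix is a proximity argument of the kind used for knapsack problems with small items~\cite{EW}.

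\section{The Size of a Bottleneck Sketch}

We begin with the bottleneck distance, where the price of precision can be determined up to a constant factor.

\begin{theorem}\label{thm:tight}
Let $p=\infty$ and $0<\e\le1$.
Every PD with $n$ points has a $(1+\e)$-sketch of size $O(n\min\{n,1/\e\})$.
For some PDs, every $(1+\e)$-sketch has size $\Omega(n\min\{n,1/\e\})$.
\end{theorem}
\begin{proof}
\emph{Upper bound.}
Every sketch has size at most $n^2$.
Let $e_j=(1+\e)^je_0$ with $0<e_0<\opt_{n-1}$.
We choose simplifications $h_j$ with error at most $e_j$ and $k(D,e_j)$ clusters, keeping $h_{j+1}=h_j$ when this number does not drop.
Letting $f_k$ be the first $h_j$ with at most $k$ clusters gives a $(1+\e)$-sketch.

Call a center of $h_j$ \emph{crowded} if another center or $\partial$ is within $6e_j$, and let $b_j$ count these centers.
The cluster of an uncrowded center is farther than $4e_j\ge2e_{j+1}$ from $\partial$ and from the rest of $D$.
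So we may choose $h_{j+1}$ to retain all such clusters with their centers, and to retain all assignments to $\partial$.
A ball of radius $2e_{j+1}$ contains $O(1)$ centers of $h_{j+1}$, since otherwise a grid would cover their clusters with fewer centers.
Thus the plan between $h_j$ and $h_{j+1}$ has $O(b_j)$ entries.
Lemma~\ref{lem:thin} gives $b_j\le3(k(D,e_j)-k(D,7e_j))$.
These differences telescope with a lag of $O(1/\e)$, so $\sum_jb_j=O(n/\e)$.

\emph{Lower bound.}
Let $m=\lfloor\min\{n/2,1/(3\e)\}\rfloor$.
Every point of $D$ ends some entry, so we may assume $m\ge2$.
A \emph{gadget} consists of $2m$ points on a horizontal line, with consecutive gaps $g_i=1+|i|/(2m)$ for $-m<i<m$.
Take $\lfloor n/(2m)\rfloor$ gadgets, the $t$th scaled by $(10m)^t$.
Place them and the leftover points very far from each other and from $\partial$.

Fix a gadget, measure in its units, and let $1\le j\le m$.
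Let $k$ allow one cluster for each smaller gadget, $2m-j$ clusters for this one, and one for every other point.
Pairing across the gaps $-(j-1),-(j-3),\ldots,j-1$ shows that $\opt_k\le g_{j-1}/2$.
So the clusters of $f_k$ have diameter at most $(1+\e)g_{j-1}<1+j/(2m)\le\frac32$.
It follows that $f_k$ has at most $2m-j$ clusters in this gadget, and that its nonsingleton clusters there are pairs across gaps with $|i|<j$.
These gaps form a path on $2j$ points, so $f_k$ uses the unique perfect matching of that path.

In passing from $j$ to $j+1$, each of these $2j$ points exchanges its partner for the one on its other side.
The two partners are at least $2$ apart, so the center changes, and different points give different entries.
Each gadget therefore contributes $\sum_{j<m}2j=m(m-1)$ entries, for a total of $\Omega(nm)$.
\end{proof}

\section{From Simplifications to Sketches}\label{sec:stages}

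We now let $p\in[1,\infty]$ be arbitrary and put $\delta=\e/7$.
Let $\Reduce(Y,e)$ return any simplification with at most $k(Y,e)$ clusters and error at most $(1+\delta)e$.
The sketch is built in stages.
Start with $Y_0=D$ and $0<\beta_0<\frac\delta4\min_y r(y)$, so that $\beta_0/\delta<\opt_{n-1}$.
Let $\beta_i=8^i\beta_0$.
Stage $i$ has two steps.
\begin{enumerate}
\item For each \emph{budget} $e=(1+\delta)^j\beta_i/\delta$ with $j\ge0$ and $e<8\beta_i/\delta$, compute $h=\Reduce(Y_i,e)$. Record the \emph{candidate} $h\circ G_i$, where $G_i=g_{i-1}\circ\cdots\circ g_0$.
\item Compute a simplification $g_i$ of $Y_i$ with $|g_i|\le k(Y_i,\beta_i)$ and $\err(g_i)\le2\beta_i$. Set $Y_{i+1}=g_i(Y_i)$.
\end{enumerate}
We stop at the first empty candidate, and let $f_k$ be the first candidate with at most $k$ clusters.

The geometric series gives $\err(G_i)\le\beta_i/2$.
By \eqref{eq:tri}, we get $|Y_i|\le k(D,\beta_i/16)$, which also holds for $i=0$.
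Define $a_i=|Y_i|-k(Y_i,32\beta_i/\delta)$.
Every simplification of $Y_i$ made in stage $i$ has saving at most $a_i$.
Using \eqref{eq:tri} again and telescoping,
\begin{equation}\label{eq:tel}
\sum_ia_i\le\sum_i\bigl(k(D,\beta_i/16)-k(D,33\beta_i/\delta)\bigr)=O(n\log(1/\delta)).
\end{equation}

\begin{theorem}\label{thm:size}
For every $p\in[1,\infty]$, this construction gives a $(1+\e)$-sketch of size $O(n\e^{-1}\log(2/\e))$.
\end{theorem}
\begin{proof}
The first candidate is the identity.
The candidate of budget $e$ has error at most $(1+2\delta)e$ and at most $k(Y_i,e)\le k(D,(1-\delta)e)$ clusters.
For $k<n$, consider the first budget with $(1-\delta)e\ge\opt_k$.
It has a predecessor, and consecutive budgets have ratio at most $1+\delta$.
Hence
\[
\err(f_k)\le\frac{(1+2\delta)(1+\delta)}{1-\delta}\,\opt_k\le(1+\e)\,\opt_k.
\]

Let $h\circ G_i$ and $h'\circ G_{i'}$, with $i\le i'$, be consecutive distinct members of the sketch.
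Both factor through $Y_i$, so each point of $Y_i$ gives at most one entry of the plan between them.
It gives none unless it is touched by one of $h,g_i,\ldots,g_{i'-1},h'$.
Each $g_l$ occurs in at most one such list, and each $h$ in at most two.
There are $O(1/\delta)$ budgets per stage, so the size is $O(\sum_ia_i/\delta)$.
Now apply~\eqref{eq:tel}.
\end{proof}

Candidates are stored by listing the points that $h$ touches.
Linking touched points to their centers gives a forest, and traversing it produces the entries and their masses in $O(\log n)$ time per touched point.

\section{Improving a Coarse Simplification}\label{sec:improve}

In this section and the next, $p$ is finite and $\gamma=\delta/4$.
We first show how to turn a constant-factor solution into an almost optimal one.
A quadtree with very large branching splits the problem into subproblems of constant size, which interact only through the total number of centers.

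\begin{lemma}\label{lem:improve}
Given a PD $Z$ with $m$ points, $e>0$, and a simplification $R$ with $\err(R)\le14e$, one can compute in $O(m\log m)$ time a simplification with error at most $(1+\gamma)e$ and at most $k=\max\{|R|,k(Z,e)\}$ clusters.
\end{lemma}

Let $c_x$ be the center $R(x)$, or $\hat x$ if $R(x)=\partial$, and let $\rho(x)=\|x-c_x\|$.

\paragraph*{Shifted Trees}
Let $L\ge3$ be a large odd constant.
For each $(\alpha,j)\in\{0,\ldots,L-1\}^2$ we have a tree of half-open square cells.
Its root has lower left corner $(-j/L,-j/L)$ and side $2^{\alpha+1}$, and each cell has $2^L\times2^L$ children.
A cell meets $\partial$ exactly when it has the form $I\times I$.
We call such a cell \emph{diagonal}; it contains the projection of each of its points.

A ball of radius $u$ is \emph{safe} if its part in the box lies in one cell of every level with side greater than $u/L$.
Any fixed ball is unsafe in at most a fraction $\theta=(2\log_2L+4)/L$ of the trees.
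Indeed, for $u>0$, at most $2\log_2L+2$ choices of $\alpha$ have a level with side in $(u/L,2Lu]$.
For the larger levels, let $s$ be the least power of two above $2Lu$.
If $s\ge2$, these levels do not cut the box.
Otherwise their grid lines have coordinates in $-j/L+s\Z$.
Since $L$ is odd, these sets are disjoint subsets of $(s/L)\Z$ as $j$ varies.
As $s/L>2u$, at most one $j$ cuts the ball in each direction.

\paragraph*{Choices}
Fix a tree.
A point $x$ is \emph{displaced} if a level with side greater than $\rho(x)$ separates it from $c_x$.
Put $x'=c_x$ in that case and $x'=x$ otherwise.
A cell is \emph{marked} if it is diagonal or contains a center of $R$.

A \emph{choice} gives each marked cell $Q$ a nonempty set $A_Q$ of its children, including all diagonal ones.
The \emph{count} of $Q$ is the number of nondiagonal cells in $A_Q$ if $Q$ is diagonal, and $|A_Q|-1$ otherwise.
Suppose $x'$ lies in the child $Q'$ of $Q$.
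The \emph{charge} $\psi_Q(x)$ is zero if $Q'$ is marked and belongs to $A_Q$.
Otherwise it is $\min_{Q''\in A_Q}\mathrm{diam}(Q'\cup Q'')$.
The \emph{score} of the choice is
\[
\Bigl(\sum_Q\sum_{x:\,x'\in Q}w(x)\psi_Q(x)^p\Bigr)^{1/p}+\|\dist(x,x')\|_p .
\]

Let $V$ consist of the points $x'$, their projections, and the centers of $R$.
A cell is \emph{branching} if $V$ meets at least two of its children.
There are $O(m)$ branching cells, and the compressed tree on them takes $O(m\log m)$ time to build~\cite{HP}.
Every other marked cell has an option with zero count and zero charges: take the diagonal children if the cell is diagonal, and otherwise the one child that meets $V$.
We always use this option.

\begin{proof}[Proof of Lemma~\ref{lem:improve}]
\emph{From a choice to a simplification.}
Call the root \emph{reached}, and also every cell in $A_Q$ for a reached marked cell $Q$.
Put a center in each reached unmarked cell.
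Each infinite descending chain of reached nondiagonal cells converges to a center of $R$; put a center there too.
These centers correspond to the leaves and infinite branches of the forest of reached nondiagonal cells, so their number is at most the total count.
Every reached cell contains a center or meets $\partial$.

Follow the cells containing $x'$ down from the root while they are reached and marked.
If this never stops, then $x'$ is a center or lies on $\partial$.
Otherwise the last such cell $Q$ has a chosen child that provides a center, or a point of $\partial$, within $\psi_Q(x)$ of $x'$.
The resulting simplification has error at most the score, and it is found by traversing the compressed tree.

\emph{Finding the best choice.}
The charges at a branching cell depend only on its option and on the total weights in its children.
So in constant time we can tabulate its least total charge with count at most $i$, for $0\le i\le4^L$.
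Lemma~\ref{lem:conv} combines these tables in $O(m\log m)$ time.
Over all $L^2$ trees, we return a choice of least total count among those with score at most $(1+\gamma)e$.
It remains to exhibit one with count at most $k$.

\emph{Modifying the optimum.}
Let $O$ be a list of $k$ centers in the box, padded with repetitions, such that $o(x)=\dist(x,O\cup\partial)$ has $\|o\|_p\le e$.
Put $u=\rho+o$, so that $\|u\|_p\le15e$.
For a center $c$ of $R$, let $\pi(c)$ be a nearest point of $O\cup\partial$ and let $\lambda(c)=\|c-\pi(c)\|$.
Match each member of $O$ in the image of $\pi$ to its closest preimage.
Extend this matching to an injection $\sigma$ from the centers of $R$ into $O$.
None of this depends on the tree.

Let $F$ be the set of centers $c$ of $R$ whose ball $B(c,2\lambda(c))$ is unsafe, and put
\[
O'=(O\setminus\sigma(F))\cup F\cup\partial .
\]
This set has at most $k$ points off $\partial$.
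Every center $c$ of $R$ is within $2\lambda(c)$ of $O'$, because if $\pi(c)$ was removed, then its closest preimage was added.
Also, $\lambda(c_x)\le u(x)$ whenever $R(x)\ne\partial$.
So for every $x$ there is a point $z\in O'$ within $2u(x)$ of $c_x$ that shares a cell with $c_x$ at every level with side greater than $u(x)$.
Here $z=c_x$ if $c_x\in F\cup\partial$, and otherwise we use the safety of the ball.
By the definition of displacement, $x'$ lies in these cells as well.

Let $A_Q$ consist of the children that meet $O'$, or of one arbitrary child if $Q$ misses $O'$.
Counting branches as before, the total count is at most $k$.
Switching to the zero options at nonbranching cells can only lower the count and the score.

\emph{Bounding the charges.}
Let $Q'$ be the largest cell containing $x'$ that is unmarked or misses $O'$.
If there is none, then $x$ is never charged.
Let $\tau$ be the side of $Q'$ and let $Q$ be its parent.
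No cell above $Q$ charges $x$.
A cell has diameter at most twice its side, so $\psi_Q(x)\le\dist(x',O'\cap Q)+4\tau$, and the charges below $Q$ sum to at most $4\tau$.
Hence the sum $\Psi(x)$ of all charges to $x$ satisfies
\[
\Psi(x)\le\dist(x',O'\cap Q)+8\tau .
\]
The point $z$ shows that $\tau\le u(x)$.
Either $Q$ has side at most $u(x)$ or it contains $z$.
In both cases $\Psi(x)\le11u(x)$.

Fix a point of $O\cup\partial$ nearest to $x$.
Call $x$ \emph{good} if this point was not removed, $x$ is not displaced, and $B(x,u(x))$ is safe.
Each failure forces one fixed ball to be unsafe, so $x$ is bad in at most a fraction $3\theta$ of the trees.
If $x$ is good, every cell containing it with side greater than $u(x)/L$ contains both $c_x$ and that nearest point.
Then $\tau\le u(x)/L$ and $\dist(x,O'\cap Q)\le\max\{o(x),2u(x)/L\}$, so $\Psi(x)\le o(x)+10u(x)/L$.

By averaging, some tree has $\|u\cdot\mathbf 1_{\rm bad}\|_p\le15(3\theta)^{1/p}e$.
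Only bad points are displaced, so in that tree the score is at most
\[
\|\Psi\|_p+\|u\cdot\mathbf 1_{\rm bad}\|_p\le\bigl(1+150/L+180(3\theta)^{1/p}\bigr)e .
\]
This is at most $(1+\gamma)e$ when $L$ is large enough in terms of $p$ and $\gamma$.
\end{proof}

\section{Removing a Few Points Quickly}

To use \eqref{eq:tel} for running time, we must not examine all of $Y_i$ in every stage.
Maintain the neighbor graph of $Y$ with $\eta=\gamma^2/3$.
Let $\kappa=O(1)$ bound the number of cliques containing any one vertex.

For each clique $C$ with at least two points, compute a center minimizing $E(c)=(\sum_{x\in C}w(x)\|x-c\|^p)^{1/p}$ to within $1+\gamma$.
Call the resulting $E(c)^p$ the \emph{price} of $C$.
This takes constant time.
Indeed, if $y$ is the heaviest point, then the optimal center is within $E(y)/w(y)^{1/p}$ of $y$, the optimum is at least $E(y)/(1+|C|)$, and $E$ is $|C|w(y)^{1/p}$-Lipschitz.
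So a grid of constant size suffices.

Keep the points sorted by value, and the cliques of each size sorted by price.
An insertion, deletion or change of weight takes $O(\log n)$ time.

\begin{lemma}\label{lem:kernel}
Given $t\ge1$, one can find in $O(t\log n)$ time a set $Z\subseteq Y$ of $O(t)$ points with the following property.
If $Y$ has a simplification with saving at least $s$ and error at most $e$, where $s\le t$, then it has one with saving $s$ and error at most $(1+2\gamma)e$ that touches only points of $Z$.
\end{lemma}
\begin{proof}
Let $M=2\kappa t+1$, and take $Z=Y$ if $|Y|\le M$.
Otherwise let $P$ be the $M$ points of least value, and let $\mu$ be the largest value in $P$.
For each clique size, list the $M$ cheapest cliques, or all of them if there are fewer.
Let $Z$ consist of the listed cliques and all points within two edges of $P$.

A simplification with saving at most $t$ touches at most $2t$ points.
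So every full list contains an untouched clique.
Also, some $y\in P$ is untouched along with all of its neighbors.
Sending this $y$ to $\nu(y)$ is a \emph{spare move}.
It saves one more point, stays inside $Z$, and adds at most $\mu$ to $\err^p$.

To \emph{detach} a point is to make it a singleton.
Detaching a touched point lowers the saving by one without increasing the error.
So we may start with a simplification of least error among those with saving exactly $s$.
It sends each $y$ to a nearest center or to $\partial$, whichever is closer, and this distance $d(y)$ is $1$-Lipschitz.
Moreover $w(y)d(y)^p\le\mu$, since otherwise we could detach $y$ and make a spare move.
Thus $d(y)\le\ell(y)\le2r(y)$ for $y\notin P$.
We modify this simplification in four steps.

\emph{Step 1.}
Detach every $y\notin P$ with $d(y)\ge(1-\gamma)r(y)$, leaving the other centers in place.
Each such point had contributed at least $\bigl(\frac{1-\gamma}{1+\eta}\bigr)^p\mu$ to $\err^p$.
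Now only points of $P$ go to $\partial$, and every $y\notin P$ is within $(1-\gamma)r(y)$ of its center.
If $y\notin P$ and $x\ne y$ share the center $c$, then $r(y)\le\|x-y\|$ gives
\begin{equation}\label{eq:far}
d(x)=\|x-c\|\ge\gamma\|x-y\|.
\end{equation}
If also $x\notin P$, then $r(x)$ and $r(y)$ both exceed $\eta\|x-y\|$.
No point can then lie between $x$ and $y$ in their ordering, so they are adjacent.
Hence the points of a cluster outside $P$ form a clique.
Call a cluster \emph{anchored} if this clique is empty or contains a neighbor of a point of $P$.
Anchored clusters lie in $Z$.

\emph{Step 2.}
Let $x\in P$ lie in an unanchored cluster with center $c$.
Pick $y\notin P$ in that cluster and put $\lambda=\|x-y\|$.
Walk from $x$ to $y$ in their ordering, and let $z$ be the first point outside $P$.
It is adjacent to $P$, so its cluster is anchored and $z\ne y$.
If $\|z-x\|\le\eta\lambda$, then $d(x)\le\eta\lambda+2r(z)\le3\eta\lambda<\gamma\lambda$, contradicting~\eqref{eq:far}.
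Therefore $\|z-y\|\le\eta\lambda$, and so $r(y),r(z)\le\eta\lambda$.
The center of $z$ is thus within $3\eta\lambda\le\gamma d(x)$ of $c$.
Move $x$ to the cluster of $z$.
After doing this for all such $x$, every unanchored cluster is a clique, and the number of clusters has not changed.

\emph{Step 3.}
Recenter the singletons.
Any nonsingleton cluster not contained in $Z$ is an unlisted clique, so the list for its size is full.
Dissolve it, and form instead an untouched clique from that list.
The new price is at most $(1+\gamma)^p$ times the contribution of the old cluster to $\err^p$.

\emph{Step 4.}
Restore the saving to $s$ by spare moves, using at most one for each point detached in Step~1.

Steps 2, 3 and 4 are charged to disjoint terms of the original sum $\err^p$.
So the error grows by a factor of at most $\max\{1+\gamma,\frac{1+\eta}{1-\gamma}\}\le1+2\gamma$.
\end{proof}

The coarse solution needed by Lemma~\ref{lem:improve} comes from a recursive call on a smaller task.

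\begin{lemma}\label{lem:reduce}
Given $e>0$ and an integer $s\ge0$, let $t\le\min\{s,|Y|\}$ be largest such that the $t$ smallest values sum to at most $(4e)^p$.
In $O((t+1)\log n)$ time, one can compute a simplification that touches $O(t)$ points, has error at most $(1+\delta)e$, and has saving at least $s^*=\min\{s,|Y|-k(Y,e)\}$.
\end{lemma}
\begin{proof}
The open balls $B(y,r(y)/2)$ are disjoint.
In an optimal simplification of error at most $e$, at least $s^*$ of them contain no center.
Each corresponding point moves at least $r(y)/2\ge\ell(y)/4$.
Thus $s^*\le t$, and if $t=0$ we return the identity.

Otherwise apply Lemma~\ref{lem:thin} to the $t$ points of least value, with targets $\nu(y)$.
This saves $t_1=\lceil t/3\rceil$ points with error at most $4e$ and leaves a diagram $Y'$ on a subset of $Y$.
By \eqref{eq:tri}, $k(Y',5e)\le k(Y,e)$.
Update the data structure to $Y'$, recurse with parameters $5e$ and $t-t_1$, and undo the updates.
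The composition $R$ of the two simplifications has error at most $14e$ and saving at least $\min\{t,|Y|-k(Y,e)\}\ge s^*$.

Let $Z$ be the set from Lemma~\ref{lem:kernel} together with the points touched by $R$.
Viewed as a diagram of its own, it satisfies $k(Z,(1+2\gamma)e)\le|Z|-s^*$.
The restriction of $R$ to $Z$ also has at most $|Z|-s^*$ clusters.
Apply Lemma~\ref{lem:improve} to $Z$ with error parameter $(1+2\gamma)e$, leaving the rest of $Y$ untouched.
The saving is at least $s^*$, and the error is at most $(1+\gamma)(1+2\gamma)e\le(1+\delta)e$.

Each level of the recursion adds $O(t)$ points to the touched set, and $t$ shrinks by a factor of at least $3/2$ per level.
So $|Z|=O(t)$, and the time per level is $O(t\log n)$.
Summing the geometric series completes the proof.
\end{proof}

\begin{theorem}\label{thm:main}
For fixed $p\in[1,\infty)$ and $\e\in(0,1]$, a $(1+\e)$-sketch of size $O(n\e^{-1}\log(2/\e))$ can be computed deterministically in $O(n\log n)$ time.
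\end{theorem}
\begin{proof}
Use Lemma~\ref{lem:reduce} with $s=n$ for both steps of each stage.
Every call in stage $i$ has $4e\le32\beta_i/\delta$, so Lemma~\ref{lem:thin} gives $t\le3a_i$.
The stage, including the update to $Y_{i+1}$, therefore takes $O((a_i+1)\log n)$ time.

If all values exceed $(32\beta_i/\delta)^p$, every call returns the identity, and we call the stage \emph{idle}.
For a run of idle stages, we record its one candidate and jump to its end using the least value.
Every other stage has $a_i\ge1$.
The running time now follows from~\eqref{eq:tel}, and the other claims from Theorem~\ref{thm:size}.
\end{proof}

Placing a weighted planar point set far from $\partial$ and using the Euclidean norm gives the result for $k$-median and $k$-means stated in the abstract.

\section{Computing Bottleneck Sketches}

Let $p=\infty$.
We use the stages of Section~\ref{sec:stages}, keeping the points of $Y_i$ sorted by $\ell(y)$.
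For $e\le8\beta_i/\delta$, call $y$ \emph{active} if $\ell(y)\le4e$.
Lemma~\ref{lem:thin} shows that at most $3a_i$ points are active.
Inactive points have $r(y)>2e$, so no simplification of error at most $e$ touches them.
Runs of stages without active points are skipped as before.

To compute $g_i$, send the points within $\beta_i$ of $\partial$ to $\partial$.
From the rest, choose a maximal subset with pairwise distances greater than $2\beta_i$, and assign every other point to a chosen point within $2\beta_i$.
The chosen points lie in distinct clusters of any simplification of error at most $\beta_i$, so $|g_i|\le k(Y_i,\beta_i)$.
Only points with $r(y)\le2\beta_i$ are involved, and a grid handles them in $O((a_i+1)\log n)$ time.

\begin{theorem}\label{thm:bi}
For fixed $\e\in(0,1]$, one can compute in $O(n\log n)$ time a sequence with $|f_k|\le(1+\e)k$, $\err(f_k)\le(1+\e)\opt_k$, and size $O(n\e^{-1}\log(2/\e))$.
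\end{theorem}
\begin{proof}
For a budget $e$, send the points within $e$ of $\partial$ to $\partial$.
Cover the other active points as follows.
Let $L=\lceil3/\e\rceil$, and consider the $L$ grids of side $2Le$ with offsets $(2ej,2ej)$, $0\le j<L$.
In each nonempty cell, find a smallest cover by balls of radius $(1+\delta)e$ centered in $\delta e\,\Z^2$.
There are only constantly many sets of balls to try.

A ball of radius $e$ is cut by at most one grid in each direction, so it meets at most $1+3/L$ cells on average.
It is also contained in one of the allowed balls.
The best grid therefore gives at most $(1+\e)k(Y_i,e)$ clusters in all, in $O((a_i+1)\log n)$ time.
Use this in place of $\Reduce$, and let $f_k$ be the first candidate with at most $(1+\e)k$ clusters.
The proof of Theorem~\ref{thm:size} applies unchanged.
\end{proof}

To obtain the factor $2$ exactly, we must insert farthest points of $D$ itself.
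We avoid rescanning large groups of points by giving dense regions their centers first.

\begin{theorem}\label{thm:two}
A bottleneck $2$-sketch of size $O(n)$ can be computed in $O(n\log n)$ time.
\end{theorem}
\begin{proof}
Take $\delta=1/32$ and replace the budgets of stage $i$ by three \emph{rounds}, with $e=32\beta_i$, $64\beta_i$ and $128\beta_i$.
Thus $e$ doubles from round to round.
By \eqref{eq:tel}, there are $O(n)$ active points in total over all rounds.
The \emph{group} of $y\in Y_i$ is $G_i^{-1}(y)$, stored as a linked list.
It contains $y$ and lies within $e/64$ of $y$.
Points that $G_i$ sends to $\partial$ are within $e/64$ of $\partial$ and stay there.
The points of $Y_i$ are more than $e/512$ apart.

\emph{A round.}
For active $y$, let $N(y)$ count the distinct points of $D$ in the groups of those points of $Y_i$ that are within $e/8$ of $y$.
All inactive points are initial centers.
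Process the active points by decreasing $N$, making each an initial center if it is farther than $e$ from $\partial$ and from the centers so far.
If $y$ is within $e/3$ of an initial center or of $\partial$, assign its whole group there; the error on that group is less than $e/2$.
The other groups are \emph{open}.

Assign each point of an open group to the nearest center or to $\partial$, whichever is closer.
Let $\rho\le2e$ be the largest distance so obtained, with $\rho=0$ if no group is open.
While $\rho>e/2$, make a farthest point a new center and reassign the points of open groups that are strictly closer to it.
Each state with $\rho<e$ is a candidate, with error bound $\max\{\rho,e/2\}$.
Order the candidates by round, and within a round in reverse order of insertion, so that these bounds are nondecreasing.
Let $f_k$ be the first candidate with at most $k$ centers.

\emph{Approximation.}
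The first candidate is the identity.
For $k<n$, take the round with $e/2\le2\opt_k<e$ and its first state with $\rho\le2\opt_k$.
The centers of this state are points of $D$ farther than $2\opt_k$ from each other and from $\partial$.
So there are at most $k$ of them, and the error bound is at most $2\opt_k$.

\emph{Size.}
Centers are more than $e/2$ apart.
So each group contains at most one center and is divided among $O(1)$ centers.
Within a round, each insertion contributes $O(1)$ entries.
For consecutive distinct members of the sketch from different rounds, consider the groups of the earlier round.
Each contributes $O(1)$ entries.
It contributes none if its point of $Y_i$ is inactive in both rounds and all rounds between them.
Each round is involved in at most two such plans, so the size is $O(n)$.

\emph{Time.}
An open group is rescanned only when a center appears within $O(e)$ of it, which happens $O(1)$ times in a round.
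A heap on the open groups supplies the farthest point.
The masses of the entries are obtained by $O(1)$ more scans of open groups and from the total weights of the other groups.
It thus suffices to show that each $x\in D$ lies in an open group in $O(\log n)$ rounds.

Suppose $x$ is in the open group of $y$.
Then $\dist(x,\partial)>e/4$.
If $y$ is within $e$ of $\partial$, then also $\dist(x,\partial)\le2e$, and this occurs in $O(1)$ rounds.
Otherwise there is an initial center $y'$ with $e/3<\|y-y'\|\le e$ and $N(y')\ge N(y)$.
The points counted by $N(y)$ and $N(y')$ form disjoint subsets of $B(x,2e)$, and the first subset contains $D\cap B(x,e/16)$.
Hence $|D\cap B(x,2e)|\ge2\,|D\cap B(x,e/16)|$.
Since $e$ doubles in each round, this can occur in only $O(\log n)$ rounds.
\end{proof}

\section{Conclusions and Future Work}

Linear-size sketches exist at every fixed precision and in every Wasserstein distance.
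In $O(n\log n)$ time we reach $1+\e$ for finite $p$, and for $p=\infty$ we reach the best factor possible in polynomial time unless $\mathrm P=\mathrm{NP}$.

Two questions remain.
We have determined the optimal dependence of the size on $\e$ only for the bottleneck distance, and we have no matching lower bound for finite $p$.
Also, the constants in the running time of Theorem~\ref{thm:main} are far too large for practical use.
It would be interesting to combine our bound in $n$ with the dependence on $\e$ obtained in~\cite{CKSS}.

\begin{thebibliography}{99}
\bibitem{CHJ} T.~M. Chan, S.~Har-Peled, and M.~Jones. On locality-sensitive orderings and their applications. \emph{SIAM J. Comput.}, 2020. arXiv:1809.11147.
\bibitem{CSS} O.~Chubet, D.~Sheehy, and S.~Sheth. Simple construction of greedy trees and greedy permutations. arXiv:2412.02554, 2024.
\bibitem{CFS} V.~Cohen-Addad, A.~E. Feldmann, and D.~Saulpic. Near-linear time approximation schemes for clustering in doubling metrics. \emph{J. ACM}, 2021.
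\bibitem{CKSS} V.~Cohen-Addad, Karthik C.~S., D.~Saulpic, and C.~Schwiegelshohn. Almost-optimal upper and lower bounds for clustering in low dimensional Euclidean spaces. \emph{SoCG}, 2026. arXiv:2603.09846.
\bibitem{DL} V.~Divol and T.~Lacombe. Estimation and quantization of expected persistence diagrams. arXiv:2105.04852, 2021.
\bibitem{DS} M.~Dupr\'e la Tour and D.~Saulpic. Faster and simpler greedy algorithm for $k$-median and $k$-means. arXiv:2407.11217.
\bibitem{EW} F.~Eisenbrand and R.~Weismantel. Proximity results and faster algorithms for integer programming using the Steinitz lemma. \emph{SODA}, 2018.
\bibitem{FG} T.~Feder and D.~Greene. Optimal algorithms for approximate clustering. \emph{STOC}, 1988.
\bibitem{HP} S.~Har-Peled. \emph{Geometric Approximation Algorithms}. AMS, 2011.
\bibitem{HM} S.~Har-Peled and M.~Mendel. Fast construction of nets in low-dimensional metrics and their applications. \emph{SIAM J. Comput.}, 2006.
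\bibitem{HMa} D.~S. Hochbaum and W.~Maass. Approximation schemes for covering and packing problems in image processing and VLSI. \emph{J. ACM}, 1985.
\bibitem{Kozma} L.~Kozma. The price of incrementality in $k$-center clustering. arXiv:2606.08713, 2026.
\bibitem{MP} R.~R. Mettu and C.~G. Plaxton. The online median problem. \emph{SIAM J. Comput.}, 2003.
\bibitem{SS} D.~R. Sheehy and S.~Sheth. Sketching persistence diagrams. arXiv:2012.01967, 2020.
\end{thebibliography}

\appendix
\section{Combining the Tables}

The tables in Section~\ref{sec:improve} need not be convex.
However, their combinations are convex along arithmetic progressions, and this is enough to merge them quickly.

\begin{lemma}\label{lem:conv}
Let $b$ be a constant and let $\phi_1,\ldots,\phi_m$ be real functions on $\{0,\ldots,b\}$.
In $O(m\log m)$ time, one can compute
\[
\Phi(i)=\min\Bigl\{\sum_j\phi_j(i_j):\sum_ji_j=i\Bigr\}
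\]
for all $0\le i\le bm$, and recover a minimizer for any one $i$.
\end{lemma}
\begin{proof}
Let $K=b\cdot b!$.
We claim that $2\Phi(i)\le\Phi(i-K)+\Phi(i+K)$ whenever these terms are defined.
Subtract a minimizer for $i-K$ from a minimizer for $i+K$.
The positive coordinates of the difference lie in $\{1,\ldots,b\}$ and sum to at least $2K$.
Bundle equal coordinates into sets with sum $b!$.
The leftovers sum to less than $K$, so there are at least $b$ bundles.
Exchanging the coordinates of $b$ bundles between the two minimizers gives two vectors with sum $i$ and the same combined cost.
This proves the claim.

Now compute the tables for the two halves of the functions recursively.
By the claim, each splits into $K$ convex sequences, one for each residue modulo $K$.
The $(\min,+)$-convolution of two convex sequences is found in linear time by merging their successive differences.
Taking minima over the $K^2$ pairs of residues combines the halves in $O(m)$ time.
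Storing the minimizing splits allows a minimizer to be recovered.
\end{proof}

\end{document}
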